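\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}

\title{The space-time Martin boundary\\ of continuous-time branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the non-negative martingales $H(t,Z_t)$ of a continuous-time Galton--Watson process, and of a continuous-state branching process under Grey's condition. No moment is assumed and explosion is allowed. An explosive process can only be transformed into its extinct version or its $Q$-process, whereas a critical process has further Doob transforms iff its offspring law integrates $e^{\alpha\sqrt k}$ for some $\alpha>0$.
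\end{abstract}

\section{Introduction}

Throughout, $Z$ is a branching process of one of the two following kinds. Background can be found in \cite{AN,Grey74}.

A \textit{discrete-state branching process} (DSBP) lives in $E=\bbZ_+$. Each individual is replaced at rate $c>0$ by a random number of children, with law $\xi$ and generating function $\phi$. We assume that $\xi(0)+\xi(1)<1$ and $\xi(0)+\xi(2)>0$, which means that every positive integer can be reached from $1$. We let $q$ be the smallest root of $\phi(r)=r$ in $[0,1]$.

A \textit{continuous-state branching process} (CSBP) lives in $E=[0,\infty)$. It satisfies $\bbE_x[e^{-\lambda Z_t}]=e^{-xu(t,\lambda)}$, where $\partial_tu=-\Psi(u)$, $u(0,\lambda)=\lambda$ and
\[
\Psi(u)=bu+\frac{\sigma^2}{2}u^2+\int_{(0,\infty)}\big(e^{-ur}-1+ur\one_{\{r<1\}}\big)\,\nu(dr).
\]
We assume Grey's condition: $\Psi$ is eventually positive and $\int^\infty du/\Psi(u)<\infty$. We let $q$ be the largest root of $\Psi$.

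In both cases the explosion time $T_\infty$ may be finite. A Borel function $H:[0,\infty)\times E\to[0,\infty)$ is called \textit{harmonic} if
\[
\forall\, 0\le s\le t,\ x\in E,\qquad H(s,x)=\bbE_x\big[H(t,Z_{t-s})\,;\,t-s<T_\infty\big].
\]
It is \textit{minimal} if it is non-zero and all its harmonic minorants are multiples of it. Up to constants, the minimal functions form the (minimal) \textit{space-time Martin boundary}. Conditioning $Z$ on an event of the remote future weights its law up to time $t$ by a function of $Z_t$. This boundary therefore describes the non-degenerate processes that such conditionings can produce, of which the $Q$-process is the best known. Our aim is to determine it.

The answer is expressed through the expansion of the branching mechanism at $q$. We write $c(\phi(q+y)-q-y)$ for a DSBP, and $\Psi(q-y)$ for a CSBP, as
\begin{equation}\label{B}
B(y)=-\rho y+\sum_{d\ge1}\pi_d\,y^{d+1},\qquad y\ge0 .
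\end{equation}
Thus $\rho=c(1-\phi'(q))$ or $\rho=\Psi'(q)$ respectively, and
\[
\pi_d=c\sum_n\xi(n)\binom n{d+1}q^{n-d-1}\qquad\text{or}\qquad
\pi_d=\frac{\sigma^2}2\one_{\{d=1\}}+\int\frac{r^{d+1}e^{-qr}}{(d+1)!}\,\nu(dr).
\]
We have $\rho\ge0$, with equality iff $Z$ is critical. The $\pi_d$ belong to $[0,\infty]$ and $\pi_1>0$. Finally we set, in the two respective cases,
\[
K(x,k)=\binom xk q^{x-k}\qquad\text{or}\qquad K(x,k)=e^{-qx}\frac{x^k}{k!},
\]
and $Kh(t,x)=\sum_{k\ge0}K(x,k)h(t,k)$.

\subsection{A brief review of the literature: entrance laws and harmonic functions}

The dual objects, quasi-stationary distributions and entrance laws, are well understood. Li \cite{Li} and Lambert \cite{Lambert} studied them, along with the $Q$-process, for CSBP conditioned on non-extinction. Labb\'e \cite{Labbe} treated CSBP and DSBP conditioned on non-explosion. Galton--Watson processes are covered by Alsmeyer and R\"osler \cite{AR} and by Maillard \cite{Maillard}. There, a Laplace transform reduces the problem to a functional equation in one variable.

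This device is not available for harmonic functions, and much less is known. Blackwell and Kendall \cite{BK} found the boundary of the Yule process, and Overbeck \cite{Overbeck} that of Feller's diffusion. Kesten, Ney and Spitzer \cite{KNS} studied the potential theory of critical Galton--Watson processes with finite variance. For supercritical processes with finite mean, conditioning on the limit of the normalised population gives a family of harmonic functions; see Athreya and Ney \cite[Chapter II]{AN}, Dubuc and Seneta \cite{DS} and Lootgieter \cite{Loot}. The difficulty is to decide whether there are others. In discrete time, complete answers were obtained for geometric offspring laws by Abraham, Bouaziz and Delmas \cite{ABD}, and for bounded ones by Abraham and Delmas \cite{AD}, who leave the general case open. These works rest on explicit formulas or on local large deviation estimates. We know of no earlier classification, in discrete or continuous time, that allows heavy tails, infinite mean or explosion.

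\subsection{Main results: arbitrary branching mechanisms}

We will see that every harmonic function is a mixture of minimal ones. Two minimal functions are always present, namely $Kh^{0}$ and $Kh^{Q}$ with
\[
h^{0}(t,k)=\one_{\{k=0\}},\qquad h^Q(t,k)=e^{\rho t}\one_{\{k=1\}}.
\]
The first one conditions $Z$ on extinction and the second one gives the $Q$-process. We list the others, up to constants. All the functions $h$ below vanish at $k=0$.

Suppose first that $\rho>0$. Then $B$ has at most one positive root $z$. If $z$ exists, consider the branching process in which each individual begets $d$ additional individuals at rate $\pi_dz^d$. Its Malthusian parameter is $m=\sum_dd\pi_dz^d\in(0,\infty]$. When $m<\infty$, we denote by $W$ its Seneta--Heyde limit, starting from one individual, and by $w$ the density of $W$.

\begin{theorem}\label{ThNon}
Suppose that $Z$ is not critical. The minimal harmonic functions other than $Kh^0$ and $Kh^Q$ are exactly the functions $Kh$, with $h$ as follows.
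\begin{enumerate}
\item[{\rm(i)}] The root $z$ exists and $m<\infty$. Then $h$ is one of the functions
\[
h_v(t,k)=z^k\,e^{mt}\,w^{*k}(ve^{mt}),\qquad v\in(0,\infty),
\]
or, if and only if $\sum_d\pi_dz^d\,d\log d=\infty$, the additional function $kz^ke^{-mt}$.
\item[{\rm(ii)}] The root $z$ exists, $m=\infty$ and $\int^{z}dy/|B(y)|=\infty$. Then
\[
h(t,k)=k\,y_t^{k-1}\,|B(y_t)|,\qquad\text{where}\quad y_t'=-B(y_t),\quad y_0\in(0,z).
\]
\item[{\rm(iii)}] The root $z$ does not exist, or $\int^{z}dy/|B(y)|<\infty$. Then there is no other minimal function.
\end{enumerate}
\end{theorem}

For a supercritical process $z$ always exists: it equals $1-q$ for a DSBP and $q$ for a CSBP. The condition $\int^zdy/|B(y)|<\infty$ is then the classical explosion criterion, so that (iii) has the following consequence.

\begin{corollary}
If $Z$ explodes with positive probability, every harmonic function is a linear combination of $K(x,0)$ and $e^{\rho t}K(x,1)$.
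\end{corollary}

For an explosive DSBP with $\xi(0)=0$ started from one individual, the only Doob transform is thus the constant $Q$-process of \cite{Labbe}. For a subcritical process, the existence of $z$ is a Cram\'er condition, and without it the same rigidity holds. In (i), the boundary contains one more point than the values of $W$ would suggest exactly when the $L\log L$ condition fails. In (ii), the factor $k$ reflects the fact that one ancestor eventually overwhelms all the others, as in \cite{Grey77,DL}.

We turn to the critical case. Let $\alpha_*\in[0,\infty]$ be the supremum of the $\alpha\geq 0$ for which $\sum_n\xi(n)e^{\alpha\sqrt n}$, respectively $\int_1^\infty e^{\alpha\sqrt r}\nu(dr)$, is finite.

\begin{theorem}\label{ThCrit}
Suppose that $Z$ is critical, so that $Kh^0=1$ and $Kh^Q=x$. If some $\pi_d$ is infinite, there is no other minimal harmonic function. Otherwise there is exactly one for each $\theta>0$ such that
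\begin{equation}\label{series}
\sum_{d\ge1}\frac{\pi_d}{d!}\Big(\frac\theta{\pi_1}\Big)^d d^{-\kappa}<\infty,\qquad\text{where}\quad\kappa=\frac{\theta\pi_2}{\pi_1^2},
\end{equation}
and there are no others. It equals $Kh$ with $h(t,k)=e^{-\theta t}g_\theta(k)$, where $g_\theta(k)$ is bounded above and below by positive multiples of $(\theta/\pi_1)^kk^{-\kappa}/(k-1)!$. Condition \eqref{series} holds for $\theta<\pi_1\alpha_*^2/4$ and fails for $\theta>\pi_1\alpha_*^2/4$.
\end{theorem}

\begin{example}
Take a critical DSBP with $\xi(n)$ proportional to $\exp(-n^\gamma)$ for large $n$. The set of admissible $\theta$ is empty if $\gamma<1/2$, a bounded interval if $\gamma=1/2$, and $(0,\infty)$ if $\gamma>1/2$. For $\Psi(u)=u^2$ we recover the Bessel functions of \cite{Overbeck}. For $\Psi(u)=u^2-u^{1-\alpha}$ with $\alpha\in(0,1)$, the minimal functions are $e^{-x}$ and $xe^{-x+(1+\alpha)t}$.
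\end{example}

We do not treat discrete time, nor CSBP that violate Grey's condition, such as the almost surely explosive CSBP of \cite{Labbe}. Nor do we describe the non-minimal limits of the Martin kernel.

The proofs use no large deviation estimate. We first pass to the individuals with an infinite line of descent. This is the Harris--Sevast'yanov transform; see \cite{AN,BFM,FH}. We then compare a path of an unknown Doob transform with the paths obtained by reordering its jumps or by adding individuals. The local limit theorem of \cite{DS} enters only to identify the functions $h_v$.

\paragraph{Organisation of the paper.} Section 2 reduces the problem to a pure-birth semigroup. Theorem \ref{ThNon} is proved in Section 3 and Theorem \ref{ThCrit} in Section 4.

\section{The pure-birth case}

Consider a non-decreasing step function $(Y_s)_{s\le t}$ with successive values $1\le k_0<\dots<k_n$ and jumps $d_i=k_{i+1}-k_i$. We give it the weight
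\begin{equation}\label{weight}
\exp\Big(-\rho\int_0^tY_s\,ds\Big)\prod_{i<n}k_i\pi_{d_i}
\end{equation}
with respect to Lebesgue measure on its jump times. Let $P_t(k,l)$ be the total weight of the paths from $k$ to $l$. We set $P_t(0,\cdot)=\delta_0$ and $0\cdot\infty=0$. This is a semigroup of matrices with entries in $[0,\infty]$, and $P_t(k,l)>0$ when $t>0$ and $1\le k\le l$. Coefficient by coefficient, we have
\[
\sum_lP_t(k,l)y^l=F_t(y)^k,\qquad \partial_tF_t=B(F_t),\quad F_0(y)=y .
\]
The backward equation of $Z$, differentiated at $q$, shows that $F_t(y)$ is the Taylor series of $\bbE_1[(q+y)^{Z_t}]-q$, respectively of $q-u(t,q-y)$. When $q$ is an endpoint of the domain these are the classical moment equations, and the coefficient of $y^{d+1}$ is finite iff $\pi_d$ is. Since $\sum_kK(x,k)y^k$ equals $(q+y)^x$ or $e^{-(q-y)x}$, the branching property gives
\begin{equation}\label{inter}
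\bbE_x\big[K(Z_t,l)\,;\,t<T_\infty\big]=\sum_kK(x,k)P_t(k,l).
\end{equation}
We call $h:[0,\infty)\times\bbZ_+\to[0,\infty)$ \textit{$P$-harmonic} if $h(s,\cdot)=P_{t-s}h(t,\cdot)$ for all $s\le t$.

\begin{proposition}\label{PropRed}
The harmonic functions are the finite functions of the form $Kh$ with $h$ $P$-harmonic. The function $h$ is unique, and $Kh$ is minimal iff $h$ is.
\end{proposition}

\begin{proof}
Let $H$ be harmonic. For a DSBP, put $q_s=\bbP_1(Z_s=0)$. Sorting the ancestors according to whether their family is alive after time $s$, we get $H(t,x)=\sum_k\binom xkq_s^{x-k}a_k$ with $a_k\ge0$. By inversion, $a_k=\sum_x\binom kx(-q_s)^{k-x}H(t,x)$. As $s\to\infty$ we have $q_s\to q$, so that $a_k$ converges to some $h(t,k)\ge0$, and $H=Kh$.

For a CSBP, Grey's condition means that $\bar u_s=u(s,\infty)$ is finite, and it decreases to $q$. On $[0,\infty)$, the law of $Z_s$ under $\bbP_x$ has the form $e^{-x\bar u_s}\sum_kx^k\omega_s^{*k}/k!$ for a finite measure $\omega_s$. Hence $x\mapsto e^{x\bar u_s}H(t,x)$ is entire with non-negative Taylor coefficients. Letting $s\to\infty$, so is $e^{qx}H(t,x)$. Again $H=Kh$ with $h\ge0$.

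In both cases the expansion is unique. By \eqref{inter} and Tonelli's theorem, a finite $Kh$ is harmonic iff $h$ is $P$-harmonic. Applying this to differences shows that the harmonic minorants of $Kh$ correspond to the $P$-harmonic minorants of $h$.
\end{proof}

The state $0$ is isolated and accounts for $h^0$, so from now on $k\ge1$. A non-zero $P$-harmonic function satisfies $h(0,1)>0$, and it is determined by its values at integer times. By Martin's theory for countable chains \cite{Dynkin}, it is a mixture of minimal functions normalised at $(0,1)$, with a unique representing measure. Applying $K$ gives the representation announced in the introduction. The function $h^Q$ is clearly minimal.

When $h(s,k)>0$, let $\bP_{s,k}$ be the law of the Doob transform $(Y_t)_{t\ge s}$: its restriction to $[s,t]$ is the weight \eqref{weight} multiplied by $h(t,Y_t)/h(s,k)$. The path is finite at all times. We denote its successive values by $k_i$, its jumps by $d_i$ and its holding times by $\tau_i$, for $i\ge0$. We put $t_n=s+\tau_0+\dots+\tau_{n-1}$. The first $n$ jumps and holding times have the law
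\begin{equation}\label{law}
\frac{h(t_n,k_n)}{h(s,k)}\prod_{i<n}\pi_{d_i}\,k_i\,e^{-\rho k_i\tau_i}\,d\tau_i .
\end{equation}

\begin{lemma}\label{LemTail}
Let $h$ be minimal and not a multiple of $h^Q$. Then all the $\pi_d$ are finite, $h$ is positive and continuous in $t$, and $Y_t\to\infty$ almost surely. Every event of $\bigcap_t\sigma(Y_u,u\ge t)$ has probability $0$ or $1$, the same under all the $\bP_{s,k}$.
\end{lemma}

\begin{proof}
Decomposing at the first jump, we get
\begin{equation}\label{first}
h(0,k)=e^{-\rho kt}h(t,k)+\int_0^te^{-\rho ku}\,k\sum_d\pi_d\,h(u,k+d)\,du .
\end{equation}
So $e^{-\rho kt}h(t,k)$ is continuous and decreases to some $\ell_k$. As $h\ge\ell_1h^Q$, we have $\ell_1=0$. For $k\ge2$, \eqref{first} gives $h(0,k-1)\ge(k-1)\pi_1\ell_k\int_0^\infty e^{\rho u}du$, whence $\ell_k=0$. Therefore $Y$ never stays forever in one state. Consequently $h(t,l)>0$ for pairs $(t,l)$ with both coordinates arbitrarily large. This forces $h>0$ everywhere and, by \eqref{first}, $\pi_d<\infty$.

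If $A$ is a tail event, $h(s,k)\bP_{s,k}(A)$ is a $P$-harmonic minorant of $h$. So $\bP_{s,k}(A)$ is constant, and L\'evy's zero-one law concludes.
\end{proof}

\section{Harmonic functions in the non-critical case}

In this section $\rho>0$, and we change the time unit so that $\rho=1$. Let $h$ be minimal and not a multiple of $h^Q$. We use three lemmas, which are proved in Section \ref{SecLem}.

\begin{lemma}\label{LemClock}
The series $\sum_i(\tau_i-1/k_i)$ converges almost surely.
\end{lemma}

\begin{lemma}\label{LemRatio}
There is $z\in(0,\infty)$ with $\sum_d\pi_dz^d\le1$ such that, almost surely and for all $j\in\bbZ$,
\[
h(t,Y_t+j)/h(t,Y_t)\underset{t\to\infty}{\longrightarrow}z^j .
\]
\end{lemma}

Replacing $\pi_d$ by $\pi_dz^d$ and $h$ by $z^{-k}h$ leaves the laws $\bP_{s,k}$ unchanged. We may therefore \textit{assume that this number $z$ equals $1$}. Then $P_t$ is the sub-Markovian semigroup of a branching process without deaths, killed at rate $1-\sum_d\pi_d$ per individual and at explosion.

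The last lemma says that, after averaging in time, $h$ varies slowly with the population size. Let $\chi:\mathbb R\to[0,1]$ be $L$-Lipschitz and supported by a compact interval of $(2,\infty)$. Let $I$ be the $2$-neighbourhood of this interval. For integers $n\ge0$ put
\[
G_n(a)=\int\chi(s)\,h(s+n,a)\,ds,\qquad G_n^+(a)=\int_Ih(s+n,a)\,ds .
\]
Observe that $P_nG_n=G_0$ and $P_nG_n^+=G_0^+$.

\begin{lemma}\label{LemComp}
There are functions $0\le D_n\le G_n^+$ such that $\delta_n(k):=P_nD_n(k)\to0$ for every $k$ as $n\to\infty$, and such that for all $1\le j\le a$
\begin{equation}\label{comp}
|G_n(a+j)-G_n(a)|\le2L\frac ja\,G_n^+(a)+D_n(a)+D_n(a+j).
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{ThNon}}

We begin with the functions $h_v$. Suppose that $\sum\pi_d=1$ and $m=\sum d\pi_d<\infty$. The Seneta--Heyde theorem \cite{AN} provides constants $C_t$, with $C_{t+s}/C_t\to e^{ms}$, such that the population divided by $C_t$ converges almost surely to $W\in(0,\infty)$. The theorem of Dubuc and Seneta \cite{DS} holds for every aperiodic supercritical Galton--Watson process with finite mean. For the chain at integer times, it states that $w^{*k}$ is continuous on $(0,\infty)$ and that
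\begin{equation}\label{DS}
C_n\,P_n(k,a_n)\longrightarrow w^{*k}(v)\qquad\text{whenever}\quad a_n/C_n\to v\in(0,\infty).
\end{equation}

The number $h_v(t,k)$, defined for all $t\in\mathbb R$, is the density of the limit at $v$ for $k$ individuals present at time $t$. Hence, for given $s\le t$, we have $h_v(s,\cdot)=P_{t-s}h_v(t,\cdot)$ for almost every $v$. By Fatou's lemma, the inequality $\ge$ holds for every $v$. For almost every $v$ equality thus holds between all integer times, and so between all times. Since
\begin{equation}\label{shift}
h_v(t+s,\cdot)=e^{ms}\,h_{ve^{ms}}(t,\cdot),
\end{equation}
every $h_v$ is $P$-harmonic on $\mathbb R$. If $w(v)$ were $0$, then $h_v$ would vanish and all the $w^{*k}$ would be supported by $[0,v]$, which is absurd. So $w>0$. Finally, $h_v$ and $h_{v'}$ are not proportional for $v\ne v'$: otherwise $w(rv'/v)$ would be a constant multiple of $w(r)$, and $w$ would not be integrable.

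\medskip\noindent\textit{Step 1. A dichotomy.} For $\epsilon\in(0,1)$ put $\eta_n^\epsilon(a)=\sum_{\epsilon a<l\le a}P_n(1,l)$. We claim that either $h$ is a multiple of some $h_v$, or
\begin{equation}\label{eta}
\forall\epsilon,s,k,\qquad \eta^\epsilon_n(Y_{s+n})\underset{n\to\infty}{\longrightarrow}0\quad\bP_{s,k}\text{-a.s.}
\end{equation}

Suppose first that $\sum\pi_d<1$ or $\sum d\pi_d=\infty$. Let $U(a)$ be the expected number of states in $[1,a]$ visited by the (possibly killed) random walk with step law $\pi$ started from $1$. The elementary renewal theorem gives $U(a)/a\to0$. Waiting at $1$ shows that $P_{n+r}(1,l)\ge e^{-r}P_n(1,l)$. Moreover, a visit to $l$ lasts $1/l$ on average. Therefore
\[
\eta_n^\epsilon(a)\le e\sum_{\epsilon a<l\le a}\int_0^\infty P_r(1,l)\,dr\le\frac{e\,U(a)}{\epsilon a},
\]
and \eqref{eta} follows from $Y_t\to\infty$.

Suppose now that $\sum\pi_d=1$ and $m<\infty$. The event that $(Y_{s+n}/C_n)_n$ has a limit point in $(0,\infty)$ is a tail event. If it is null for every $s$, then \eqref{eta} holds because $W\in(0,\infty)$. Otherwise it is almost sure for some $s$. Apply the reverse martingale theorem to $\bP_{s,1}(Y_{s+l}=k\,|\,Y_{s+n},Y_{s+n+1},\dots)$. By tail triviality, we get almost surely, for all integers $l,k\ge1$,
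\[
\frac{P_{n-l}(k,Y_{s+n})}{P_n(1,Y_{s+n})}\underset{n\to\infty}{\longrightarrow}\frac{h(s+l,k)}{h(s,1)} .
\]
Along a subsequence for which $Y_{s+n}/C_n\to v\in(0,\infty)$, \eqref{DS} identifies this limit as $h_v(l,k)/w(v)$. By \eqref{shift}, $h$ agrees with a multiple of $h_{ve^{-ms}}$ at the times $s+l$, hence at all times. The claim is proved.

\medskip\noindent\textit{Step 2. A moment sequence.} Assume \eqref{eta}. We show that for $t>2$ there is a finite measure $\mu_t$ on $[0,1]$ such that
\begin{equation}\label{moment}
\forall k\ge1,\qquad h(t,k)=k\int y^{k-1}\mu_t(dy).
\end{equation}
Fix $k\ge2$ and $\epsilon<1/k$, and write $p=P_n(1,\cdot)$, a sub-probability measure. By the branching property,
\begin{equation}\label{sum}
G_0(k)=\sum_{a_1,\dots,a_k}p(a_1)\cdots p(a_k)\,G_n(a_1+\dots+a_k).
\end{equation}
Call $(a_1,\dots,a_k)$ \textit{dominated} if one entry $a$ is such that all the others are at most $\epsilon a$.

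In a tuple that is not dominated, let $a'$ be the second largest entry and $A$ the sum of the remaining ones. Then $\epsilon A/k<a'\le A$, and \eqref{comp} gives $G_n(A+a')\le(2L+2)G_n^+(A)+D_n(A+a')$. These tuples therefore contribute to \eqref{sum} at most
\[
k(2L+2)\int_Ih(s,k-1)\,\bE_{s,k-1}\big[\eta_n^{\epsilon/k}(Y_{s+n})\big]\,ds+k\,\delta_n(k),
\]
which tends to $0$ as $n\to\infty$.

In a dominated tuple, the small entries add up to some $j\le k\epsilon a$. By \eqref{comp}, the contribution of these tuples differs from
\[
k\sum_ap(a)\,G_n(a)\;p\big([1,\epsilon a]\big)^{k-1}
\]
by at most $2Lk^2\epsilon\,G_0^+(1)+k\delta_n(1)+k\delta_n(k)$. The displayed quantity is $k$ times the moment of order $k-1$ of a measure on $[0,1]$. This measure has mass $G_0(1)$ and does not depend on $k$. Letting $n\to\infty$ and then $\epsilon\to0$, compactness shows that $(G_0(k)/k)_{k\ge1}$ is the moment sequence of a measure on $[0,1]$. Now let $\chi/\int\chi$ tend to $\delta_t$. Since $h$ is continuous, \eqref{moment} follows.

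\medskip\noindent\textit{Step 3. Identification.} We still assume \eqref{eta}. Applying $P_r$ to \eqref{moment} gives
\[
h(t,k)=k\int F_r(y)^{k-1}F_r'(y)\,\mu_{t+r}(dy).
\]
So \eqref{moment} extends to all $t\ge0$, and $\mu_t$ is the image of $F_r'\,\mu_{t+r}$ under $F_r$. For every Borel set $A\subset[0,1]$, the function $k\int y^{k-1}\one_A(F_t(y))\mu_t(dy)$ is then a $P$-harmonic minorant of $h$. By minimality, the restriction of $\mu_0$ to any such $A$ is a multiple of $\mu_0$. Hence $\mu_0$ is concentrated at a point $y_0$, and $y_0>0$ because $h(0,2)>0$. As $F_t$ is injective, $\mu_t$ is concentrated at a point $y_t\in(0,1]$ with $F_t(y_t)=y_0$. Up to a constant,
\[
h(t,k)=k\,y_t^{k-1}/F_t'(y_t).
\]
In particular $F_t(1)\ge y_0$ for all $t$. But $F_t(1)\to0$ unless $B(1)=0$ and $\int^1dy/|B(y)|=\infty$. So both conditions hold. They also hold in the first alternative of Step 1. Thus the number given by Lemma \ref{LemRatio} is the root of $B$, and (iii) is proved.

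If $y_0=1$, then $F_t'(1)$ must be finite, so that $m<\infty$ and $h=ke^{-mt}$. If $y_0<1$, then $y_t'=-B(y_t)$ and $F_t'(y_t)=B(y_0)/B(y_t)$, so that $h$ is a multiple of $ky_t^{k-1}|B(y_t)|$.

The last possibility is excluded when $m<\infty$. Indeed, in that case $y_t=\bbE[\exp(-\lambda e^{-mt}W)]$ for some $\lambda>0$, that is, $y_t^k=\int e^{-\lambda v}h_v(t,k)\,dv$. Differentiating in $\lambda$ gives
\[
ky_t^{k-1}|B(y_t)|=m\lambda\int ve^{-\lambda v}h_v(t,k)\,dv,
\]
which is not minimal. We have shown that every minimal function is one of those displayed in the theorem.

\medskip\noindent\textit{Step 4. The converse.} Suppose that $B(1)=0$ and $\int^1dy/|B(y)|=\infty$. The functions $h_v$ (if $m<\infty$) and $ky_t^{k-1}|B(y_t)|$ (if $m=\infty$) are $P$-harmonic on $\mathbb R$. For the latter, use $F_r(y_{t+r})=y_t$ and $F_r'=B(F_r)/B$. In either case the family is a single orbit under time shifts. Shifts preserve minimality, since a harmonic minorant on $[s,\infty)$ extends uniquely to earlier times. Now the constant $1$ is $P$-harmonic, hence a mixture of minimal functions. It is not a combination of $h^Q$ and $ke^{-mt}$. So one member of the family is minimal, and therefore all are.

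It remains to discuss the $P$-harmonic function $ke^{-mt}$ when $m<\infty$. If $\sum\pi_dd\log d<\infty$, the Kesten--Stigum theorem \cite{AN} shows that it is a multiple of $\int vh_v\,dv$, so it is not minimal. Conversely, suppose it is not minimal. As it tends to $0$ when $t\to\infty$, its representation does not involve $h^Q$, and it equals $\int h_v\,\mu(dv)$ for some measure $\mu$. By \eqref{shift} and the uniqueness of $\mu$, we have $\mu(rA)=r^2\mu(A)$ for all $r>0$. So $\mu(dv)$ is a multiple of $v\,dv$. This says that the additive martingale of the branching process is a multiple of the conditional expectation of $W$. It is then uniformly integrable, and the Kesten--Stigum theorem gives $\sum\pi_dd\log d<\infty$.

Finally, all the functions $Kh$ of the theorem are finite. Indeed each $h$ is $P$-harmonic on $\mathbb R$, so that $h(t,k)\le h(t-1,1)/P_1(1,k)$. Keeping only unit jumps, we get $P_1(1,k)\ge e^{-1}(\pi_1(1-e^{-1}))^{k-1}$. Thus $h$ grows at most exponentially in $k$, and Proposition \ref{PropRed} concludes.\hfill$\square$

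\subsection{Proofs of the lemmas}\label{SecLem}

\noindent\textit{Proof of Lemma \ref{LemClock}.} By Lemma \ref{LemTail} we may work under $\bP_{0,1}$. There $k_0=1$ and $k_i-1\ge i$, and
\begin{equation}\label{tilt}
\prod_{i<n}e^{-k_i\tau_i}=e^{-t_n}\prod_{1\le i<n}e^{-(k_i-1)\tau_i}.
\end{equation}
Fix $\delta>0$ and $1\le l<n$. Condition on $d_0,\dots,d_{n-1}$, on $\tau_1,\dots,\tau_{l-1}$ and on $U=\tau_0+\sum_{l\le i<n}\tau_i$. By \eqref{law} and \eqref{tilt}, $(\tau_i)_{l\le i<n}$ is then distributed as a family of independent exponential variables with rates $k_i-1$, conditioned on their sum being less than $U$. Let $\Phi$ be the distribution function of the unconditioned sum and $M$ its mean. Its variance is at most $V_l=\sum_{i\ge l}i^{-2}$. We take $l$ so large that $4V_l/\delta^2\le1/2$. Let
\[
A=\Big\{\max_{l\le r<n}\Big|\sum_{i=l}^r\Big(\tau_i-\frac1{k_i-1}\Big)\Big|>\delta\Big\}.
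\]
If $U\ge M+\delta/2$, then $\Phi(U)\ge1/2$ by Chebyshev's inequality. Kolmogorov's inequality then bounds the conditional probability of $A$ by $2V_l/\delta^2$. If $U<M+\delta/2$, we use that $\Phi$ is log-concave. The conditional probability of $\{\tau_0>\delta\}$ is
\[
\frac{\Phi(U-\delta)}{\Phi(U)}\le\frac{\Phi(M-\delta/2)}{\Phi(M+\delta/2)}\le\frac{8V_l}{\delta^2}.
\]
Hence $\bP_{0,1}(A,\ \tau_0>\delta)\le8V_l/\delta^2$. Let $n\to\infty$, then $l\to\infty$, then $\delta\to0$. We find that $\sum_{i\ge1}(\tau_i-1/(k_i-1))$ converges almost surely. As $\sum k_i^{-2}<\infty$, the lemma follows.\hfill$\square$

\medskip\noindent\textit{Proof of Lemma \ref{LemRatio}.} Let $j\in\bbZ$ and $k+j\ge1$. By \eqref{weight}, the process
\[
\Big(e^{-jt}\prod_{i:\,t_{i+1}\le t}\Big(1+\frac j{k_i}\Big)\Big)\,\frac{h(t,Y_t+j)}{h(t,Y_t)}
\]
is, up to a constant, the density with respect to $\bP_{0,k}$ of the law of $Y-j$ under $\bP_{0,k+j}$, both restricted to $[0,t]$. It is thus a positive martingale. By Lemma \ref{LemClock}, the first factor converges to a limit in $(0,\infty)$. So $h(t,Y_t+j)/h(t,Y_t)$ converges to some $z_j\in[0,\infty)$, which is deterministic by Lemma \ref{LemTail}.

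We next show that there are infinitely many unit jumps. Work under $\bP_{0,1}$. By \eqref{law} and \eqref{tilt}, a given sequence of jumps $(d_0,\dots,d_n)$ has probability
\[
\prod_{i=0}^n\pi_{d_i}\prod_{i=1}^n\frac{k_i}{k_i-1}\int_0^\infty e^{-t}\,\frac{h(t,k_{n+1})}{h(0,1)}\;\bbP\Big(\sum_{i=1}^n\frac{\mathbf e_i}{k_i-1}<t\Big)\,dt ,
\]
where the $\mathbf e_i$ are independent standard exponential variables. Let $\mathsf w$ be a sequence of $n$ jumps, with partial sums $S_0=0,S_1,\dots,S_n$. For $1\le i\le n$, we have $k_i=2+S_{i-1}$ along $(1,\mathsf w)$ and $k_i=1+S_i\ge2+S_{i-1}$ along $(\mathsf w,1)$. The final state is the same, so the integral is larger for $(\mathsf w,1)$. Moreover
\[
\prod_{i=1}^n\Big(1+\frac1{1+S_{i-1}}\Big)\le2\prod_{i=1}^n\Big(1+\frac1{S_i}\Big).
\]
Summing over $\mathsf w$ gives $\bP_{0,1}(d_n=1)\ge\frac12\bP_{0,1}(d_0=1)>0$ for all $n$. So $d_n=1$ infinitely often with positive probability, hence almost surely.

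At the time $t$ of a unit jump,
\[
\frac{h(t,Y_{t-}+j+1)}{h(t,Y_{t-})}=\frac{h(t,Y_t+j)}{h(t,Y_t)}\cdot\frac{h(t,Y_{t-}+1)}{h(t,Y_{t-})}.
\]
Since $h$ is continuous in $t$, this yields $z_{j+1}=z_jz_1$ for all $j\in\bbZ$. As $z_0=1$, we obtain $z:=z_1>0$ and $z_j=z^j$.

Finally, jumps of size $d$ occur with intensity $\pi_dY_t\,h(t,Y_t+d)/h(t,Y_t)$. For any $N\ge1$, the compensator of $\sum_{i:\,t_{i+1}\le t}k_i^{-1}\one_{\{d_i\le N\}}$ is therefore equivalent to $t\sum_{d\le N}\pi_dz^d$. By L\'evy's extension of the Borel--Cantelli lemma, so is the sum itself. By Lemma \ref{LemClock}, this sum is at most $t+O(1)$. Hence $\sum_{d\le N}\pi_dz^d\le1$.\hfill$\square$

\medskip\noindent\textit{Proof of Lemma \ref{LemComp}.} Let $R=\sup_l|\sum_{i<l}(\tau_i-1/k_i)|$ and define
\[
D_n(a)=\int_Ih(s+n,a)\,\bP_{s+n,a}(R>1)\,ds .
\]
By the Markov property, $\delta_n(k)=\int_Ih(s,k)\,\bP_{s,k}(R^{(s+n)}>1)\,ds$, where $R^{(t)}$ is $R$ computed for the path after time $t$. Lemma \ref{LemClock} gives $R^{(t)}\to0$, so $\delta_n(k)\to0$.

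Fix $1\le j\le a$. For a path started from $a$, respectively from $a+j$, set
\[
\Delta_l=\sum_{i<l}\frac{j\,\tau_i}{k_i+j},\qquad\text{respectively}\qquad\Delta_l'=\sum_{i<l}\frac{j\,\tau_i}{k_i-j}.
\]
In both sums the coefficients of the $\tau_i$ decrease and are at most $j/a$. If $\tau_i$ is replaced by $1/k_i$, both sums are at most $\sum_{r\ge a}(\frac1r-\frac1{r+j})\le j/a$. Abel summation therefore shows that the limits $\Delta$ and $\Delta'$ are at most $(1+R)j/a$.

We now add $j$ individuals to a path started from $(s,a)$, and compensate by starting later. More precisely, we keep the first $l$ jumps and put
\[
k_i'=k_i+j,\qquad\tau_i'=\tau_i\,k_i/k_i',\qquad s'=s+\Delta_l .
\]
This change of variables preserves $t_l$, turns $\Delta_l$ into $\Delta_l'$, and preserves the measure $ds\prod_{i<l}k_ie^{-k_i\tau_i}d\tau_i$. Let $f\ge0$ be continuous with compact support in $(0,\infty)^2$, and extend it by $0$. By \eqref{law},
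\[
\int_0^\infty h(s,a)\,\bE_{s,a}\Big[f(s,s+\Delta_l)\frac{h(t_l,k_l+j)}{h(t_l,k_l)}\Big]ds=\int_0^\infty h(s',a+j)\,\bE_{s',a+j}\big[f(s'-\Delta_l',s')\big]ds'.
\]
The same identity holds if we remove the ratio on the left and insert $h(t_l,k_l-j)/h(t_l,k_l)$ on the right. Both ratios tend to $1$ almost surely as $l\to\infty$, by Lemma \ref{LemRatio}. In each identity, we apply Fatou's lemma to the side with the ratio and dominated convergence to the other. This gives
\[
\int_0^\infty h(s,a)\,\bE_{s,a}[f(s,s+\Delta)]\,ds=\int_0^\infty h(s',a+j)\,\bE_{s',a+j}[f(s'-\Delta',s')]\,ds'.
\]
The two sides thus define the same measure on $(0,\infty)^2$. Let $\Pi$ be its restriction to $\{s'-s\le2j/a\}$. The first marginal of $\Pi$ has a density between $h(s,a)\bP_{s,a}(R\le1)$ and $h(s,a)$. On $(2,\infty)$, the second marginal has a density between $h(s',a+j)\bP_{s',a+j}(R\le1)$ and $h(s',a+j)$. Hence
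\[
\Big|G_n(a)-\int\chi(s-n)\,d\Pi\Big|\le D_n(a),\qquad\Big|G_n(a+j)-\int\chi(s'-n)\,d\Pi\Big|\le D_n(a+j).
\]
On the support of $\Pi$, we have $|\chi(s'-n)-\chi(s-n)|\le2L(j/a)\one_I(s-n)$. This proves \eqref{comp}.\hfill$\square$

\section{Proof of Theorem \ref{ThCrit}}

Here $\rho=0$. Let $h$ be minimal and not a multiple of $h^Q$. By Lemma \ref{LemTail}, all the $\pi_d$ are finite.

\medskip\noindent\textit{Step 1. Separation of variables.} We use the classical de Finetti argument for exponential variables \cite{DF}. By \eqref{law}, given all the jumps and $t_n,t_{n+1},\dots$, the vector $(\tau_0,\dots,\tau_{n-1})$ is uniform on a simplex. Under $\bP_{0,k}$, the conditional probability of $\{\tau_0>t\}$ is then $(1-t/t_n)_+^{n-1}$. This is a reverse martingale in $n$, so $n/t_n$ converges. Its limit $\theta$ is a tail variable, hence a constant that does not depend on $k$. We get $h(t,k)/h(0,k)=\bP_{0,k}(\tau_0>t)=e^{-\theta t}$, and $\theta\in(0,\infty)$ by Lemma \ref{LemTail}. With $g=h(0,\cdot)$, \eqref{first} becomes
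\begin{equation}\label{eig}
\theta g(k)=k\sum_d\pi_d\,g(k+d).
\end{equation}
The sequence $(k_i)$ is a Markov chain, which goes from $k$ to $k+d$ with probability $k\pi_dg(k+d)/(\theta g(k))$.

\medskip\noindent\textit{Step 2. Only finitely many jumps exceed $2$.} Write $\bP=\bP_{0,1}$. Let $\mathsf w$ be a sequence of $n$ jumps, and $1=k_0,\dots,k_n$ the states it defines. Comparing the probabilities that the first $n+1$ jumps are $(d,\mathsf w)$ and $(\mathsf w,d)$, we find
\begin{equation}\label{swap}
\bP(d,\mathsf w)=\bP(\mathsf w,d)\,\Lambda_d(\mathsf w),\qquad\text{where}\quad\Lambda_d(\mathsf w)=\prod_{i<n}\frac{k_i+d}{k_{i+1}} .
\end{equation}
Taking $d=1$ gives $\bP\big(d_0=1,\ \Lambda_1(d_1,\dots,d_n)\le\delta\big)\le\delta$ for all $n$ and $\delta$. On $\{d_0=1\}$ we have
\[
\Lambda_1(d_1,\dots,d_n)=\prod_{i=1}^n\Big(1+\frac{d_i-1}{k_i}\Big)^{-1},
\]
so that $\sum_i(d_i-1)/k_i<\infty$ almost surely on this event. By Lemma \ref{LemTail} the series converges almost surely. Hence $\Lambda_1(d_0,\dots,d_{n-1})$ decreases to a limit $\Lambda_\infty>0$.

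Next, we have $\prod_{i<n}(1+1/k_i)=k_n\Lambda_1(\mathsf w)$ and $\frac{k+3}{k+1}=(1+\frac1k)^2(1+O(k^{-2}))$. So there is an absolute constant $c_0>0$ such that, for all $d\ge3$,
\[
\Lambda_d(\mathsf w)\ge\Lambda_1(\mathsf w)\prod_{i<n}\frac{k_i+3}{k_i+1}\ge c_0\,n^2\Lambda_1(\mathsf w)^3 .
\]
By \eqref{swap}, $\bP(d_n\ge3,\ \Lambda_\infty\ge\delta)\le1/(c_0\delta^3n^2)$. The Borel--Cantelli lemma concludes.

\medskip\noindent\textit{Step 3. Uniqueness.} Put $\gamma(k)=(k-1)!\,(\pi_1/\theta)^kg(k)$. Then \eqref{eig} reads
\begin{equation}\label{gam}
\gamma(k)=\sum_dA(k,d)\,\gamma(k+d),\qquad A(k,d)=\frac{\pi_d\theta^{d-1}}{\pi_1^d}\,\frac{k!}{(k+d-1)!}.
\end{equation}
We have $A(k,1)=1$ and $A(k,2)=\kappa/(k+1)$. In particular $\gamma$ is non-increasing. The function $f(k)=k^{-\kappa}$ satisfies
\[
f(k+1)+A(k,2)f(k+2)=(1+\epsilon_k)f(k),\qquad\epsilon_k=O(k^{-2}),\quad1+\epsilon_k>0 .
\]
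So $\beta=\gamma/f$ obeys $\beta(k)\ge(1+\epsilon_k)\min(\beta(k+1),\beta(k+2))$. It is therefore bounded along an increasing sequence with gaps at most $2$. As $\gamma$ is monotone, $\beta$ is bounded.

For the lower bound, Step 2 provides a state from which, with positive probability, no jump exceeds $2$. For the chain started from this state,
\[
\one_{\{d_0,\dots,d_{n-1}\le2\}}\;\beta(k_n)^{-1}\prod_{i<n}(1+\epsilon_{k_i})^{-1}
\]
is a non-negative martingale, so it is almost surely bounded. Hence $\beta$ is bounded away from $0$ along an increasing sequence with gaps at most $2$, and by monotonicity of $\gamma$ everywhere.

This is the estimate stated in the theorem. It shows that two minimal functions with the same $\theta$ are comparable, hence proportional. Together with \eqref{gam} at $k=1$, it also shows that \eqref{series} is necessary.

\medskip\noindent\textit{Step 4. Existence.} Assume \eqref{series}, that is, $\sum_dA(1,d)d^{-\kappa}<\infty$. We have
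\[
A(k,d)=A(1,d)\prod_{l=2}^k\frac l{l+d-1}.
\]
The product is non-increasing in $d$ and is $O(k^{1-d})$ for fixed $d$. Hence $\sum_kA(k,d)f(k+d)/f(k)$ is finite for every $d\ge3$. For $d\ge\lceil\kappa\rceil+3$, it is at most $A(1,d)d^{-\kappa}$ times a constant independent of $d$. It follows that
\[
\sum_dA(k,d)f(k+d)=(1+\tilde\epsilon_k)f(k),\qquad\sum_k|\tilde\epsilon_k|<\infty,\quad1+\tilde\epsilon_k>0 .
\]
Let $(\tilde k_i)$ be the chain that goes from $k$ to $k+d$ with probability $A(k,d)f(k+d)/((1+\tilde\epsilon_k)f(k))$. Then
\[
\gamma(k)=f(k)\,\bbE\Big[\prod_{i\ge0}(1+\tilde\epsilon_{\tilde k_i})\,\Big|\,\tilde k_0=k\Big]
\]
is a positive solution of \eqref{gam}, comparable to $f$. Let $g$ be the corresponding solution of \eqref{eig}, and $h=e^{-\theta t}g$. Formula \eqref{law} then defines a chain whose holding times are exponential with rate $\theta$. This chain does not explode, which means that $h$ is $P$-harmonic. Clearly $Kh$ is finite.

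Let us write $h$ as a mixture of minimal functions and evaluate at $k=1$. By Step 1 we get $e^{-\theta t}=\int e^{-\theta't}\mu(d\theta')$, where $\theta'=0$ corresponds to $h^Q$. So $\mu=\delta_\theta$, and by Step 3 the function $h$ is minimal.

\medskip\noindent\textit{Step 5. The threshold.} Fix $s>0$. As $r\to\infty$, the logarithms of
\[
\sum_{d\geq 1}\binom r{d+1}\frac{s^d}{d!}\quad(r\in\bbZ_+)\qquad\text{and}\qquad\sum_{d\geq 1}\frac{r^{d+1}}{(d+1)!}\frac{s^d}{d!}
\]
are both equivalent to $2\sqrt{sr}$. Indeed both sums are at most $re^{2\sqrt{sr}}$, and the term $d=\lfloor\sqrt{sr}\rfloor$ gives the lower bound. Integrating with respect to $\xi$ or $\nu$, we see that $\sum_d\pi_ds^d/d!$ converges for $2\sqrt s<\alpha_*$ and diverges for $2\sqrt s>\alpha_*$. The factor $d^{-\kappa}$ does not affect the radius of convergence. Taking $s=\theta/\pi_1$ gives the last assertion of the theorem.\hfill$\square$

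\end{document}
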